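\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{times}
\usepackage{amsmath,amssymb}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Wi}{\mathrm{Wi}}
\newcommand{\Ad}{A_\text{d}}
\newcommand{\Ash}{A_\text{sh}}
\newcommand{\Ath}{A_\text{th}}
\newcommand{\ald}{\alpha_\text{d}}
\newcommand{\we}{w_\text{e}}
\newcommand{\wo}{w_\text{o}}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Sharp shear-rate dependence and rigorous bounds for the tumbling
exponent of a flexible polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Long intervals $\tau$ between tumbles of a sheared polymer have weight
$\sim\exp(-\alpha\tau/\tau_0)$, with $\tau_0$ the slowest relaxation time.
For a Rouse chain, an uncontrolled approximation gives
$\alpha_\infty\approx0.323558$ at infinite Weissenberg number $\Wi$. We
prove matching upper and lower bounds on the variation of $\alpha$ at all
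shear rates. For $N$ beads and $\Wi\ge1$, the excess $\alpha-\alpha_\infty$
lies between absolute constant multiples of
$\min(\Wi^{-5/4},N^{1/2}\Wi^{-3/2})$. We also prove that
$0.288<\alpha_\infty<0.342$ for the continuous chain, and that the best
lower bound on $\alpha$ common to all linear chains lies between
$1/\sqrt{12}$ and $\sqrt7/2-1$, which is below $0.323558$.
\end{abstract}

\maketitle

A polymer in shear flow stretches, collapses and flips at random times.
This tumbling has been observed for single DNA molecules~\cite{smith,gera}
and studied through scaling arguments, approximate theories and
simulations~\cite{chertkov,celani,winkler,singh}. For a flexible chain, the
flow component $R_x(t)$ of the end-to-end vector is a stationary Gaussian
process, and an angular tumble is one of its zeros. The decay constant
$\alpha$ of the tumbling times is then the persistence exponent of a
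non-Markovian process. Very few such exponents are known
exactly~\cite{review}.

Das and Sabhapandit~\cite{DS} noticed that $R_x$ of a Rouse chain becomes
differentiable at infinite Weissenberg number $\Wi$. A variant of the
independent interval approximation (IIA) gave them
$\alpha_\infty\approx0.323558$, in agreement with their simulations, and
they proposed this number as a lower bound for experiments. Two questions
remain. First, the error of the IIA is not controlled, and its variants give
different numbers~\cite{DS,mixed}. Secondly, at any finite $\Wi$ thermal
noise makes $R_x$ rough, and their calculation does not apply. General
theorems on Gaussian processes~\cite{slepian,DM,FFM} give the existence,
weak monotonicity and continuity of $\alpha$, but not the order at which it
approaches $\alpha_\infty$.

In this Letter we treat both questions without approximation. Our main
result fixes the variation of $\alpha$ over the whole range of shear rates,
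up to constant factors. For a Rouse chain of $2\le N\le\infty$ beads and
$\Wi\ge1$ it gives
\begin{equation}
\alpha-\alpha_\infty\asymp
\min\bigl(\Wi^{-5/4},\,N^{1/2}\Wi^{-3/2}\bigr),
\label{rouse}
\end{equation}
where $\alpha_\infty$ is the limit for the same chain, and $\asymp$ means
that the ratio of the two sides lies between positive constants independent
of $\Wi$ and $N$. The effect of thermal noise on tumbling is thus much
larger than its share $\sim\Wi^{-2}$ of the variance of $R_x$. Before
deriving this law, we obtain explicit bounds on $\alpha_\infty$.

We consider a linear bead-spring chain in terms of its normal
modes~\cite{edwards}, with time in units of the slowest relaxation time
$\tau_0$ of the end-to-end vector. Then $R_x=\sum_m x_m$, where
\begin{align}
\dot x_m&=-a_mx_m+\Wi\,y_m+\sqrt{2a_mp_m}\,\eta_m,\notag\\
\dot y_m&=-a_my_m+\sqrt{2a_mp_m}\,\tilde\eta_m .
\end{align}
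The noises are independent unit white noises, the rates $a_m$ increase
strictly from $a_1=1$, and the weights $p_m>0$ sum to one. We assume that,
for some $K$,
\begin{equation}
\sum_{a_m>\omega}p_m\le\frac K\omega\sum_{a_m\le\omega}p_ma_m
\quad\text{for all }\omega\ge1 .
\label{hyp}
\end{equation}
For a Rouse chain, $m$ runs over the odd integers below $N$, with
\begin{equation}
a_m=\frac{\sin^2(\pi m/2N)}{\sin^2(\pi/2N)},\qquad
p_m\propto\frac{\cos^2(\pi m/2N)}{a_m}.
\end{equation}
The case $N=\infty$, where $a_m=m^2$, is the continuous chain of
Ref.~\cite{DS}. Since $4m^2/\pi^2\le a_m\le m^2$, the sum on the right of
\eref{hyp} is $\asymp\min(\sqrt\omega,N)$. The left side is
$O(\omega^{-1/2})$ and vanishes for $\omega\ge N^2$. A single $K$ therefore
serves for all $N$.

Let $X$ be the stationary process $R_x$ scaled to unit variance. Put
$\Ad(t)=(1+|t|)\rme^{-|t|}$, $b=\sum p_m/a_m^2$ and $q_m=p_m/(ba_m^2)$. Mode
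$m$ has covariance $p_m[\rme^{-a_m|t|}+\Wi^2\Ad(a_mt)/(2a_m^2)]$, so the
correlator of $X$ is
\begin{gather}
A=(1-\epsilon^2)\Ash+\epsilon^2\Ath,\quad
\epsilon=(1+b\,\Wi^2/2)^{-1/2},\notag\\
\Ash=\sum_m q_m\Ad(a_mt),\quad \Ath=\sum_m p_m\rme^{-a_m|t|}.
\label{corr}
\end{gather}
Chebyshev's sum inequality gives $\sum q_m\rme^{-a_m|t|}\ge\Ath$, and hence
\begin{equation}
W(t)\equiv\Ash(t)-\Ath(t)\ge q_1|t|\rme^{-|t|}.
\label{W0}
\end{equation}

We shall often use Slepian's inequality~\cite{slepian}: at fixed variance,
raising the correlations of a centered Gaussian process cannot lower its
probability of staying above a level. Let $Z(T)$ be the probability that
$X>0$ on $[0,T]$. As $A\ge0$, it is supermultiplicative, so
$\alpha=-\lim T^{-1}\ln Z(T)$ exists. We show below that $\alpha>0$. If
$\Pi(T)$ is the mean number per unit time of positive excursions longer than
$T$, then $Z(T)=\int_T^\infty\Pi$. Since $\Pi$ is non-increasing,
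\[
[Z(T)-Z(2T)]/T\le\Pi(T)\le Z(T-1).
\]
Thus $\Pi(T)=\rme^{-\alpha T+o(T)}$, and $\alpha$ is the tumbling exponent
whether or not $X$ is smooth.

Averages conditioned on positivity will be written $\langle\cdot\rangle_+$.
For any standard Gaussian variable $\xi$, Jensen's inequality gives
$\exp(y\langle\xi\rangle_+)\le\rme^{y^2/2}/Z$ for all $y$, so that
\begin{equation}
\langle\xi\rangle_+\le\sqrt{2\ln(1/Z)} .
\label{entropy}
\end{equation}

We first look for the best lower bound on $\alpha$ common to all chains.
From $A\le\Ash\le\Ad$ we get $\alpha\ge\alpha_\infty\ge\ald$, where $\ald$
is the exponent of the correlator $\Ad$. This bound is optimal, since
$\Ash=\Ad$ for a dumbbell. To locate $\ald$, consider the oscillator
$\dot x=v$, $\dot v=-\gamma v-x+\sqrt{2\Theta}\,\eta$, with generator
\[
L_{\gamma,\Theta}=v\partial_x-(x+\gamma v)\partial_v+\Theta\partial_v^2 .
\]
For every $\Theta$, its normalized correlator solves
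$\ddot A+\gamma\dot A+A=0$ for $t>0$, with $A(0)=1$ and $\dot A(0)=0$. For
$\gamma=2$ this is $\Ad$. For $\gamma=4/\sqrt3$ it is the correlator
$A_\text{W}$ of Wong's process, the stationary form of integrated Brownian
motion, whose exponent is exactly $1/\sqrt{12}$~\cite{mckean,wong,sinai}.
The difference $z=A_\text{W}-\Ad$ has zero initial data and obeys
$\ddot z+2\dot z+z=(2-4/\sqrt3)\dot A_\text{W}\ge0$. The Green function
$t\rme^{-t}$ is positive, so $z\ge0$ and $\ald\ge1/\sqrt{12}$. Molchan used
the same comparison process for another problem~\cite{molchan}.

An upper bound needs a different argument. Fix $0<\theta<\ald$. For
$(\gamma,\Theta)=(2,1)$ let $f(x,v)=\langle\rme^{\theta\tau}\rangle$, where
$\tau$ is the first zero of $x$ starting from $(x,v)$ with $x>0$. The state
at time $t$ is Gaussian, and its mean and covariance relax exponentially.
Given $k>1$, its density relative to the stationary law therefore has $L^k$
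norm at most $2$ at time $t_0=C_k\ln(2+|x|+|v|)$. By H\"older's inequality,
$\Pr(\tau>t_0+t)\le2Z(t)^{1-1/k}$, with $Z$ taken for $\Ad$. Choosing
$(1-1/k)\ald>\theta$ shows that $f\ge1$ grows at most polynomially. It solves
the backward equation $L_{2,1}f=-\theta f$ in $x>0$, and is smooth there by
H\"ormander's theorem~\cite{hormander}.

Split any smooth $w$ into parts $\we$ and $\wo$ that are even and odd in
$v$. With primes for $\partial_v$, the even part of
$\rme^{-w}L_{\gamma,\Theta}\rme^{w}$ is
\begin{align*}
\mathcal E_{\gamma,\Theta}[w]={}&(v\partial_x-x\partial_v)\wo-\gamma v\we'\\
&+\Theta\bigl[(\wo')^2+\we''+(\we')^2\bigr].
\end{align*}
For $w=\ln f$ we have $\mathcal E_{2,1}[w]=-\theta$. We now rescale the two
parts differently, and set
$\tilde w=\wo/\Theta+\we/\Theta^2+jv^2/(2\Theta)$. With $y=\we'/\Theta$,
substitution gives
\begin{align}
\mathcal E_{\gamma,\Theta}[\tilde w]={}&j-\frac\theta\Theta
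-\frac1\Theta\bigl[(\Theta^2-1)y^2\notag\\
&-(2\Theta+2j-\gamma)vy+j(\gamma-j)v^2\bigr].
\end{align}
Take $\gamma=4/\sqrt3$, $\Theta=5/\sqrt{21}$ and $j=(8-3\sqrt7)/(5\sqrt3)$.
The bracket then equals $[2\we'+(\sqrt7-2)v]^2/25$, so
$\mathcal E_{\gamma,\Theta}[\tilde w]\le j-\theta/\Theta$.

Along the stationary Wong process with this $\Theta$, It\^o's formula shows
that
\[
\exp\Bigl[\tilde w(T)-\tilde w(0)
-\int_0^T\rme^{-\tilde w}L_{\gamma,\Theta}\rme^{\tilde w}\,\rmd t\Bigr]
\]
is a positive local martingale until $x$ vanishes. By Fatou's lemma, its
product with the indicator $I_T$ of $\{x>0\text{ on }[0,T]\}$ has mean at
most one. The same holds for the reversed path $(x(T-t),-v(T-t))$, which has
the same law. (Pairing forward and backward martingales goes back to Lyons
and Zheng~\cite{LZ}.) In the geometric mean of the two expressions, the odd
part of the integrand and the even part of the boundary terms cancel. The
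Cauchy--Schwarz inequality then yields
\[
\bigl\langle I_T\,\rme^{[\wo(T)-\wo(0)]/\Theta}\bigr\rangle
\le\rme^{-(\theta/\Theta-j)T}.
\]
Outside an event of probability $O(\rme^{-cT^2})$, both end points have
$|x|+|v|\le T$, and so $\wo=O(\ln T)$ there. Hence
$\theta/\Theta-j\le1/\sqrt{12}$. Letting $\theta\to\ald$ gives our first
result,
\begin{equation}
\frac1{\sqrt{12}}\le\ald\le\frac{\sqrt7}{2}-1=0.32287\ldots
\label{dumbbell}
\end{equation}

For our second result we bound $\alpha_\infty$ of the continuous chain, for
which $q_m=960/(\pi m)^6$. The idea is to replace the fast modes by an
oscillation with a slowly varying envelope. Let $x$, $\zeta_1$, $\zeta_2$ be
independent centered stationary Gaussian processes with correlators $\Ad$,
$\rme^{-t^2/2}$, $\rme^{-t^2/2}$, and put
\[
V(t)=x(\lambda t)+\sigma\bigl[\zeta_1(\lambda t)\cos36t
+\zeta_2(\lambda t)\sin36t\bigr],
\]
with $\lambda=1.036$ and $\sigma=0.0112$. Since $\rme^{-t^2/2}\le\Ad(t)$,
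its normalized correlator obeys
\[
A_V(t)\le\Ad(\lambda t)
-\frac{2\sigma^2}{1+\sigma^2}\,\rme^{-\lambda^2t^2/2}\sin^218t .
\]
We claim that $A_V\le\Ash$. For $t\ge1$ this follows from $\Ash\ge q_1\Ad$
and $\Ad(\lambda t)/\Ad(t)\le\Ad(\lambda)/\Ad(1)<0.99<q_1$. For $0<t\le1$ we
use $\Ad(t)-\Ad(\lambda t)\ge\frac12(\lambda^2-1)t^2\rme^{-\lambda t}$,
$\rme^{-\lambda^2t^2/2}\ge\rme^{-\lambda t}$ and $q_m\le m^{-6}$. It is then
enough that
\begin{align}
B(t)&\equiv\frac{2\rme^{\lambda t}}{t^2}\sum_{m=3,5,\dots}
\frac{1-\Ad(m^2t)}{m^6}\notag\\
&\le0.073+0.162\Bigl(\frac{\sin18t}{18t}\Bigr)^2 .
\label{check}
\end{align}
The function $B$ is convex, because
$1-\Ad(y)=y^2\int_0^1u\rme^{-uy}\rmd u$. Moreover $B(0)=\pi^2/8-1<0.234$ and
$B(1)<0.01$. At $t=1/8$ the terms $m=3$, $m=5$ and $m\ge7$ of the sum are
below $426$, $53$ and $12$ in units of $10^{-6}$, so $B(1/8)<0.072$.
Finally, $(\sin y/y)^2\ge(1-y^2/6)^2\ge1-4y/9$ for $0\le y\le9/4$. The right
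side of \eref{check} is thus at least $0.073+0.162\max(1-8t,0)$, and
convexity on $[0,1/8]$ and on $[1/8,1]$ proves the claim.

Now $V>0$ on $[0,T/\lambda]$ whenever $x$ stays above the wall
$Y=\sigma(2+\zeta_1^2+\zeta_2^2)/\sqrt8$ on $[0,T]$. Cut $Y$ off smoothly
within unit distance outside this interval. Its Cameron--Martin norm for $x$
is $\|Y\|^2=\frac14\int(Y^2+2\dot Y^2+\ddot Y^2)\rmd t$. The Cameron--Martin
formula and Jensen's inequality give
\[
\ln\Pr(x>Y\mid Y)\ge\ln\Pr(x>0)-\langle\xi_Y\rangle_+-\tfrac12\|Y\|^2,
\]
where $\xi_Y$ is Gaussian, linear in $Y$, and of variance $\|Y\|^2$. The wall
has mean $\sqrt2\sigma$ and covariance $\sigma^2\rme^{-t^2}/2$. Up to $O(1)$
terms, $\|\langle Y\rangle\|^2=\sigma^2T/2$ and
$\langle\|Y\|^2\rangle=21\sigma^2T/8$. Averaging over $Y$, and using Jensen's
inequality and \eref{entropy}, we find
\[
\alpha_\infty\le\lambda\bigl(\ald+\sigma\sqrt{\ald}+21\sigma^2/16\bigr).
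\]
With \eref{dumbbell}, the continuous Rouse chain therefore has
\begin{equation}
0.288<\alpha_\infty<0.342 .
\label{window}
\end{equation}

We now come to the third and main result, the dependence on the shear rate.
From here on $c$, $C$ and the constants in $\asymp$ are positive and depend
only on $K$. The result will involve the equilibrium mean square displacement
$2D(t)$, where $D=1-\Ath$. We first collect some estimates on the
correlators.

On $t>0$ the function $D$ is concave, and $D\ge1-\rme^{-t}$. For $t\le1$,
\eref{hyp} gives
\begin{equation}
D(t)\le(1+K)\,t\!\sum_{a_m\le1/t}\!p_ma_m\le\rme(1+K)\,t\dot D(t).
\label{D}
\end{equation}
Thus $D/t$ is non-increasing and $D/t^\beta$ is non-decreasing on $(0,1]$,
with $\beta=1/[\rme(1+K)]$, and the three members of \eref{D} are
comparable. Taking $\omega=1$ in \eref{hyp} shows that $p_1$, $b$ and $q_1$
are at least $1/(1+K)$. We have $W\le\min(D,\Ad)$ and $W\ge D-t^2/(2b)$.
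Together with \eref{W0}, these give
\begin{equation}
W\asymp D\Ad .
\label{W}
\end{equation}
The spectral density of $X$ is
$S=(1-\epsilon^2)S_\text{sh}+\epsilon^2S_\text{th}$, where
\[
S_\text{sh}=\frac4b\sum_m\frac{p_ma_m}{(a_m^2+\omega^2)^2},\qquad
S_\text{th}=\sum_m\frac{2p_ma_m}{a_m^2+\omega^2}.
\]
For $0<r\le\epsilon$ we also have
\begin{equation}
A(t+r)+A(t-r)-2A(r)A(t)\le C\epsilon^2W(t).
\label{second}
\end{equation}
Indeed, the left side is at most
$\pi^{-1}\!\int(1-\cos\omega r)(1-\cos\omega t)S\,\rmd\omega$. This is at
most $C\epsilon^2D(t)$ because $\omega^2S_\text{sh}\le CS_\text{th}$, which
settles $|t|\le2$. For $|t|>2$, use $1-A(r)\le C\epsilon^2$ and the bound
$|\ddot A|\le C\Ad$, valid outside $[-1,1]$.

Next we isolate the fluctuations of $X$ on a time scale $0<r\le1$. Keeping
only the modes with $a_m\le1/r$ and using \eref{D}, we get
\begin{equation}
S(\omega)\ge\frac{c\,r\,\delta(r)^2}{(1+r^2\omega^2)^2},\qquad
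\delta(r)\equiv(r+\epsilon)\sqrt{D(r)} .
\label{S}
\end{equation}
Fix a smooth even $\chi$, non-increasing in $|t|$, equal to $1$ for
$|t|\le1/4$ and to $0$ for $|t|\ge1/2$. Define the bump
\[
\phi_{r,s}(t)=c_0\,\delta(r)\,\chi\bigl((t-s)/r\bigr).
\]
By \eref{S}, a small $c_0(K)$ makes its squared Cameron--Martin norm
$(2\pi)^{-1}\!\int|\hat\phi|^2S^{-1}\rmd\omega$ at most $1/4$. Then
$A(t-t')-\phi(t)\phi(t')$ is a covariance, and we may write
\begin{equation}
X=X^\circ+\xi\,\phi ,
\label{split}
\end{equation}
with $\xi$ a standard Gaussian variable independent of $X^\circ$. Two bumps
can be split off at once in the same way.

To keep all derivatives finite, we impose positivity only on a grid
$t_i=i\Delta\in[0,T]$, with integer $T$ and $\Delta=2^{-n}\le\epsilon$.
Until the grid is removed, $Z$ and $\langle\cdot\rangle_+$ refer to this
event. Write $X_i=X(t_i)$, $\phi_i=\phi(t_i)$, $A_{ij}=A(t_i-t_j)$ and
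$Z[z]=\Pr(X_i+z_i>0\text{ for all }i)$. At $z=0$ define
\[
\kappa_i=\frac{\partial_iZ}{Z},\quad
g_{ij}=\frac{\partial_i\partial_jZ}{Z},\quad
G[f]=\sum_{i\ne j}g_{ij}f(t_i-t_j).
\]
The $\kappa_i$, and the $g_{ij}$ with $i\ne j$, are non-negative. They are
the densities for the conditioned path to touch zero at one and at two grid
points. By Plackett's identity
$\partial Z/\partial A_{ij}=\partial_i\partial_jZ$~\cite{plackett},
\begin{equation}
-\partial_\epsilon\ln Z=\epsilon\,G[W].
\label{plackett}
\end{equation}
Our task is to show that the right side is $\asymp T\sqrt{D(\epsilon)}$.

We need three more identities. The derivative $\partial_iZ[z]$ is the normal
density at $z_i$ times a function of the differences $z_j-A_{ij}z_i$, so
$g_{ii}=-\sum_{j\ne i}A_{ij}g_{ij}$. Expanding
$Z[y\phi]=Z\langle\rme^{y\xi-y^2/2}\rangle_+$ in $y$ then gives
\begin{align}
\langle\xi\rangle_+&=\sum_i\kappa_i\phi_i,\label{m1}\\
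\langle1-\xi^2\rangle_+&=\sum_{i\ne j}g_{ij}
\bigl(\phi_i^2A_{ij}-\phi_i\phi_j\bigr).\label{m2}
\end{align}
Let $\langle\cdot\rangle_i$ be the average given $X_i=0$ and $X_j>0$ for all
$j\ne i$. For a centered $U$ jointly Gaussian with $X$, integration by parts
at fixed $X_i=0$ gives
\begin{equation}
\kappa_i\langle U\rangle_i=\sum_{j\ne i}g_{ij}
\bigl(\langle UX_j\rangle-\langle UX_i\rangle A_{ij}\bigr).
\label{parts}
\end{equation}

The conditional law of $\xi$ is simple. Given $X^\circ$, positivity restricts
it to $\xi>u\equiv\max_{\phi_j>0}(-X^\circ_j/\phi_j)$. Its first two moments
are then $h(u)$ and $1+uh(u)$, where
$h(u)=\rme^{-u^2/2}/\int_u^\infty\rme^{-y^2/2}\rmd y$ is increasing and
exceeds $\max(u,0)$. The gap
\[
d\equiv\xi-u=\min_{\phi_j>0}X_j/\phi_j
\]
is the height of the path in units of the bump. If the bump misses the grid,
we set $d=\infty$ and $h(u)=uh(u)=0$.

We next show that the total contact density is of order $T$. The function
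$F(\ell)=-\ln\Pr(X_i>\ell\text{ for all }i)$ is convex by Pr\'ekopa's
theorem~\cite{prekopa}, and $F'(0)=\sum\kappa_i$. Since
$1-A\le D\le|t|^\beta$, Dudley's bound~\cite{dudley} gives
$\langle\max_{[0,t]}|X-X(0)|\rangle\le Ct^{\beta/2}$ for $t\le1$. Cutting
$[0,T]$ into intervals of a suitable fixed length and applying Slepian's
inequality, we obtain $F(1)\le CT$, and $F(-\ell_0)\le T/10$ for some
$\ell_0(K)>0$. Comparison with Wong's process gives $F(0)\ge T/5$ for
$T\ge T_0$ and $\Delta\le\Delta_0(T)$, which we assume from now on. Convexity
yields $cT\le F'(0)\le CT$. By Eqs.~(\ref{entropy}) and (\ref{m1}), applied
to four bumps with $r=1$, the points within unit distance of the two ends
contribute at most $C\sqrt T$. After enlarging $T_0(K)$,
\begin{equation}
cT\le\sum_{1\le t_i\le T-1}\kappa_i\le\sum_i\kappa_i\le CT .
\label{kappa}
\end{equation}

We can now bound $G[W]$ from below. Choose a multiple $r$ of $\Delta$ in
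$[\epsilon/2,\epsilon]$, a point $1\le t_i\le T-1$, and the bump
$\phi_{r,t_i+r}$. This bump vanishes at $t_i$, so the conditional law of
$\xi$ described above also holds under $\langle\cdot\rangle_i$. Hence
\[
\langle\xi\rangle_i+\langle d\rangle_i=\langle2h(u)-u\rangle_i\ge1/4,
\]
because $2h(u)-u$ exceeds $1$ for $u\le-1$, and exceeds $h(-1)>1/4$
otherwise. Both terms on the left are controlled by \eref{parts}. For the
first, take $U=\xi$ and note that $\phi_j\le C\delta(r)W(t_j-t_i)/D(r)$ by
\eref{W}. For the second, take $U=X(t_i+r)+X(t_i-r)\ge c_0\delta(r)d$ and use
\eref{second}. This gives
\[
\frac{\kappa_i}4\le C\Bigl[\frac{\delta(r)}{D(r)}
+\frac{\epsilon^2}{\delta(r)}\Bigr]\sum_{j\ne i}g_{ij}W(t_j-t_i).
\]
The bracket is $\asymp\epsilon/\sqrt{D(\epsilon)}$. Summing over $i$ with
\eref{kappa}, we get
\begin{equation}
\epsilon\,G[W]\ge cT\sqrt{D(\epsilon)} .
\label{lower}
\end{equation}

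The upper bound rests on the repulsion of the conditioned path from zero. Let
$\Pr_+$ be the conditioned probability, $d_{r,s}$ the gap for $\phi_{r,s}$,
and
\[
Q(r,y)=\int{\Pr}_+(d_{r,s}\le y)\,\rmd s,\quad
M=\sup_{0<r\le1}\frac{Q(r,1)}{Tr\delta(r)} .
\]
On a finite grid $M$ is finite, since $\Pr_+(X_i\le y)\le y/Z$. We shall show
that $M\le C$ by comparing scales. For $y\ge1$ and $\mu=1+2/\beta$,
\begin{equation}
Q(r,y)\le(M+C)\,y^\mu\,Tr\delta(r).
\label{scales}
\end{equation}
To see this, note that $\delta(\rho)/\delta(r)\ge(\rho/r)^{\beta/2}$ for
$r\le\rho\le1$. If $y\delta(r)=\delta(\rho)$ for such a $\rho$, then
$\rho\le y^{2/\beta}r$ and $\phi_{\rho,s}\ge y\phi_{r,s}$, so
$Q(r,y)\le Q(\rho,1)\le MT\rho\delta(\rho)$. Otherwise $y\delta(r)>\delta(1)$,
so $y^\mu r\delta(r)\ge\delta(1)\ge c$, and the trivial bound $Q\le T+1$
suffices.

For $k=0,1,\dots$ let $n_k=\int\Pr_+(-k-1<u\le-k)\,\rmd s$. Given $u$ in this
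range, the event $0<\xi<1$ has probability above $1/3$ and forces $d\le k+2$.
Therefore $n_k\le3Q(r,k+2)$. In the same range, for $k\ge1$, the event
$d\le1$ requires $\xi\le1-k$ and has probability at most $\rme^{-(k-1)^2/2}$.
Also, Eqs.~(\ref{m1}) and (\ref{kappa}) give
$\int\langle h(u)\rangle_+\rmd s\le CTr\delta(r)$. We use Markov's inequality
for $h(u)$ on $\{u>-k_0\}$, and \eref{scales} on the rest, to obtain
\[
M\le\frac{C}{h(-k_0)}+3(M+C)\sum_{k\ge k_0}(k+2)^\mu\rme^{-(k-1)^2/2}.
\]
A large $k_0(K)$ makes the sum smaller than $1/6$, and so $M\le C$.

It follows that
\begin{align*}
\int\langle1-\xi^2\rangle_+\rmd s&=\int\langle-uh(u)\rangle_+\rmd s\\
&\le\sum_{k\ge0}(k+1)h(-k)\,n_k\le CTr\delta(r).
\end{align*}
Let $\psi=\chi*\chi/\!\int\chi^2$, which takes values in $[0,1]$ and vanishes
for $|t|\ge1$. By \eref{m2}, the left side equals
$G[A(t)-\psi(t/r)]\int\phi^2$, where $\int\phi^2\asymp r\delta(r)^2$. Thus,
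on every scale $r\le1$,
\begin{equation}
G[A(t)-\psi(t/r)]\le CT/\delta(r).
\label{onescale}
\end{equation}
We integrate this against $\rmd D(r)$ over $0<r<1$. The resulting kernel
equals $D(1)A(t)$ for $|t|\ge1$. For $|t|<1$ it is at least
\[
D(t)-D(1)[1-A(t)]\ge[1-D(1)]D(t)\ge p_1D(t)/\rme .
\]
In both cases it is at least $cDA$, so
\begin{equation}
G[DA]\le CT\int_0^1\frac{\rmd D(r)}{(r+\epsilon)\sqrt{D(r)}}
\le\frac{4CT\sqrt{D(\epsilon)}}{\epsilon}.
\label{upper}
\end{equation}
Here the range $r<\epsilon$ is integrated directly, and for $r>\epsilon$ we
used $\dot D(r)\le D(r)/r\le D(\epsilon)/\epsilon$. For $\epsilon\le1/2$ we
have $A\ge c\Ad$, hence $W\le CDA$, and \eref{upper} is the required bound.

For $\epsilon>1/2$, \eref{upper} reads $G[DA]\le CT$, and $W\le CDA$ still
holds for $|t|\le2$. To handle longer separations, split off two bumps
$\phi_{1,s}$ and $\phi_{1,s+y}$ with $|y|\ge1$ and amplitudes $\xi$,
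$\tilde\xi$. Their supports do not overlap, so as in \eref{m2},
\[
\sum_{i\ne j}g_{ij}\phi_{1,s}(t_i)\phi_{1,s+y}(t_j)
=\langle\xi\tilde\xi\rangle_+\le\tfrac12\langle\xi^2+\tilde\xi^2\rangle_+ .
\]
Integrate over those $s$ for which both centers lie in $[-1,T+1]$. Using
\eref{m2} and $\psi-A\le CDA$, we get $G[\psi(t-y)]\le CT$. Integrating this
against $\Ad(y)\rmd y$ over $|y|\ge1$ bounds the part of $G[W]$ with $|t|>2$
by $CT$. Thus $\epsilon G[W]\le CT\sqrt{D(\epsilon)}$ for all $\epsilon$.

It remains to remove the grid. We integrate \eref{plackett} from
$\epsilon_1>0$ to $\epsilon_2$ and let $\Delta\to0$. The probability that
$\min_{[0,T]}X\ge\ell$ is log-concave in $\ell$ and positive for $\ell\le1$,
so the minimum has no atom at zero, and $Z\to Z(T)$. At fixed $T$ we may also
let $\epsilon_1\to0$. Indeed, $X$ can be realized as
$\sqrt{1-\epsilon^2}X_\text{sh}+\epsilon X_\text{th}$ with independent
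continuous components, and it then converges uniformly on $[0,T]$. Dividing
by $T$ and letting $T\to\infty$, we arrive at
\begin{equation}
\alpha(\epsilon_2)-\alpha(\epsilon_1)\asymp
\int_{\epsilon_1}^{\epsilon_2}\sqrt{D(\epsilon)}\,\rmd\epsilon
\label{main}
\end{equation}
for all $0\le\epsilon_1<\epsilon_2\le1$ and every chain obeying \eref{hyp}.

Equation~(\ref{main}) shows that $\alpha$ decreases strictly with $\Wi$. For
$\Wi\le1$ it lies below its equilibrium value by an amount $\asymp\Wi^2$. For
$\Wi\ge1$,
\begin{equation}
\alpha-\alpha_\infty\asymp\Wi^{-1}\sqrt{D(1/\Wi)} .
\label{law}
\end{equation}
For a Rouse chain, \eref{D} gives $D(t)\asymp\min(\sqrt t,Nt)$ on $(0,1]$,
which proves \eref{rouse}. The Zimm model in its usual preaveraged, diagonal
form has $a_m=m^{3\nu}$ and $p_m\propto m^{-1-2\nu}$, with $\nu$ the Flory
exponent~\cite{edwards}. It obeys \eref{hyp} with $D(t)\asymp t^{2/3}$, so
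$\alpha-\alpha_\infty\asymp\Wi^{-4/3}$ in both theta and good solvents.

The law has a simple physical reading. Thermal motion dominates the
fluctuations of $X$ on times shorter than $1/\Wi$, and the right side of
\eref{law} is the thermal displacement over that time. The exponent changes
by the same order as if the absorbing boundary had moved by this distance.
A similar shift, the Milne length, is known for escape driven by weakly
colored noise~\cite{DHL}.

The simulated values $\alpha=1.20$, $0.57$, $0.375$ and $0.326$ at $\Wi=0$,
$2.0$, $6.1$ and $20.3$ in Ref.~\cite{DS} decrease as required, but are too
few to test the powers in \eref{rouse}. The window of \eref{window} contains
the IIA value $0.324$, and excludes the cruder estimate $0.353$ given there
from the density of zeros. By Eqs.~(\ref{dumbbell}) and (\ref{law}), chains
of two or three beads have $\alpha<0.323558$ at all large enough $\Wi$, so
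that number is not a lower bound for every flexible chain, while
$1/\sqrt{12}$ is. We have not decided whether it is one for long or
semi-flexible chains. The exact value of $\alpha_\infty$, and the existence
of a limiting prefactor in \eref{law}, also remain open. To summarize, we
have determined the variation of the tumbling exponent of a linear chain up
to constant factors at every shear rate, uniformly in the chain length, and
have enclosed the strong-shear limit of the continuous Rouse chain between
explicit numbers.

\end{document}
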